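\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\reg}{\mathrm{reg}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The maximum principle and the cotangent sheaf\\ of singular Calabi-Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gachet's theorem that the tangent and reflexive cotangent sheaves of a projective klt variety with numerically trivial canonical class and no abelian factor are not pseudoeffective. The flatness criterion behind it is obtained from the Narasimhan-Seshadri theorem and the maximum principle on curves, by an argument that works on every normal projective variety.
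\end{abstract}

\section{Introduction}

Minimal models with numerically trivial canonical class are assembled from three kinds of pieces. This is the singular Beauville-Bogomolov theorem \cite[Thm.1.5]{HP}, which builds on \cite{Druel} and \cite{GGK}.

\begin{theorem}\label{BB}
Every projective klt variety $X$ with $K_X\equiv0$ has a quasiétale cover of the form $A\times Y_1\times\dots\times Y_k$, where $A$ is an abelian variety and each $Y_a$ is a Calabi-Yau or irreducible holomorphic symplectic (IHS) variety, in the sense of Definition \ref{CY}.
\end{theorem}

Positivity of the tangent or cotangent sheaf detects the factor $A$. Höring and Peternell showed that neither sheaf is pseudoeffective on a Calabi-Yau or IHS variety that is smooth in codimension 2 \cite[Thm.1.6]{HP}. The general statement is due to Gachet \cite[Thm.1.2]{Gachet}, and our purpose is to prove it more simply.

\begin{theorem}\label{notpsef}
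Let $X$ be a projective klt variety of positive dimension with $K_X\equiv 0$. Suppose that $\T_X$ or $\Omega^{[1]}_X$ is pseudoeffective. Then $\dim A>0$ in Theorem \ref{BB}; equivalently, some quasiétale cover of $X$ has nonzero irregularity. In particular, neither sheaf is pseudoeffective when $X$ is Calabi-Yau or IHS.
\end{theorem}

As in \cite{HP} and \cite{Gachet}, the Künneth formula reduces this to a flatness criterion, which carries the difficulty. We prove the criterion in the full form of \cite[Thm.1.3]{Gachet}.

\begin{theorem}\label{flat}
Let $X$ be a projective klt variety of dimension $n\ge2$, with an ample $\Q$-Cartier divisor $H$. Let $\E$ be a pseudoeffective reflexive sheaf with $c_1(\E)\cdot H^{n-1}=0$, such that $\E$ and $S^{[l]}\E$ are $H$-stable for some $l\ge6$. Then its orbifold Chern classes satisfy
$$\hat c_1(\E)^2\cdot H^{n-2}=\hat c_2(\E)\cdot H^{n-2}=0.$$
Furthermore, on some quasiétale Galois cover $\nu:\tilde X\to X$, the sheaf $\nu^{[*]}\E$ is locally free and is defined by a $\mathrm{Gal}(\tilde X/X)$-equivariant unitary local system. It is numerically flat, and its determinant and its classes $c_1$, $c_2$ are numerically trivial.
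\end{theorem}

Two methods are known for results of this kind. The first goes back to Nakayama \cite{Nakayama} and Druel \cite[Thm.6.1]{Druel} in small rank, and to \cite[Thm.1.1]{HP} in general. It studies the restricted base locus of the tautological class on $\P(\E)$, deduces by intersection theory that $c_2$ vanishes, and then calls on a Donaldson-Uhlenbeck-Yau type theorem. Gachet carries it out on a resolved finite cover of a general surface in $X$, and concludes with the orbifold flatness theorem of \cite{LuTaji}. Langer \cite{Langer} has recently refined this method to show that stability of $S^{[2]}\E$ suffices in \cite[Thm.1.1]{HP}; we do not pursue that refinement.

The second method, due to Campana, Cao and P\u{a}un \cite[Sect.3]{CCP} for smooth $X$ and $l\ge\mathrm{rk}\,\E$, is the closest to ours. They start from a singular metric on the tautological bundle and compare it with the Narasimhan-Seshadri metric over a general curve. They control its multiplier ideals by $L^2$ estimates and positivity of direct images, produce almost semipositive $L^2$ metrics on $\E$, and apply a numerical flatness theorem to those. Cao, Deng and Matsumura \cite{CDM} develop this method on singular Kähler spaces, for a stronger notion of pseudoeffectivity than the one used here.

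\medskip

We start from the same two metrics as \cite{CCP}, and observe that they are proportional. View the singular metric as a plurisubharmonic function $u$ on the total space of $\E^*$. Over a general curve, $\E^*$ is unitary flat. By the maximum principle, the set where $u$ is largest on the unit sphere bundle is preserved by parallel transport, and the monodromy is so large that this set is the whole sphere bundle. Hence $u$ is \emph{already} a Hermitian metric, flat along all these curves. Using the curves as coordinate lines, we see that $u$ is smooth and flat.

Flatness thus comes first, and the vanishing of Chern classes is a consequence. The argument needs no base loci, multiplier ideals, direct images, orbifold structures or higher-dimensional Hermite-Einstein metrics. The singularities of $X$ play no role in it, since the curves avoid them. It does not use Theorem \ref{BB} either, so it also reproves \cite[Thm.1.1]{HP}, the special case of Theorem \ref{flat} on which Theorem \ref{BB} rests.

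Applying the maximum principle along the leaves of a unitary flat bundle is a classical device, familiar from Grauert's examples with non-torsion flat line bundles. So is deducing smoothness from uniform bounds on derivatives along coordinate lines. Balaji and Kollár suggested that a stable bundle should be flat when the compact groups defined by its Narasimhan-Seshadri metrics do not depend on the curve \cite[Sect.2]{BK}; the last step of our argument is in that spirit.

\medskip

Section \ref{sec:basic} states the standard results that we use. The argument just outlined is Section \ref{sec:curves}. Sections \ref{sec:flat} and \ref{sec:CY} deduce Theorems \ref{flat} and \ref{notpsef}.

\section{Notation and basic facts}\label{sec:basic}

Varieties are complex and irreducible. An open subset is \emph{big} if its complement has codimension at least 2. A \emph{quasiétale cover} is a finite surjective morphism of normal varieties that is étale over a big open set. We write $S^{[i]}\E$ and $\nu^{[*]}\E$ for the double duals of $S^i\E$ and $\nu^*\E$. On a normal variety, sections and isomorphisms of reflexive sheaves, algebraic or analytic, extend uniquely from big open sets. We abbreviate plurisubharmonic to \emph{psh}.

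Throughout this section, $X$ is a normal projective variety of dimension $n$, $H$ is an ample Cartier divisor and $\E$ is a nonzero reflexive sheaf. We denote by $X_0$ the big open set where $X$ is smooth and $\E$ is locally free.

\subsection{Pseudoeffectivity}

\begin{definition}[{\cite[Def.2.1]{HP}}]
The sheaf $\E$ is \emph{pseudoeffective} if, for each $c>0$, one has $H^0(X,S^{[i]}\E\otimes\Oc_X(jH))\neq0$ for some integers $i,j$ with $i>cj>0$.
\end{definition}

This property does not depend on $H$. Pulling back sections shows that it is preserved by reflexive pullback to a quasiétale cover. We use it in the following analytic form.

\begin{definition}
A \emph{gauge} on a holomorphic vector bundle $F$ is a psh function $u:F\to[0,\infty)$ on the total space, such that $u(\lambda v)=|\lambda|^2u(v)$ for all $\lambda\in\C$ and $v\in F$.
\end{definition}

The zero function is allowed, so a gauge restricts to a gauge over any submanifold.

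\begin{lemma}\label{gauge}
If $\E$ is pseudoeffective, then $\E^*|_{X_0}$ has a gauge that is not identically zero.
\end{lemma}

\begin{proof}
The bundle $\P(\E|_{X_0})$ of rank one quotients is an open subset of a projective manifold, to which $\Oc(1)$ extends as a line bundle that is pseudoeffective if and only if $\E$ is \cite[Def.2.2, Lem.2.3]{HP}. A pseudoeffective line bundle has a singular metric with psh local weights $\varphi\not\equiv-\infty$ \cite[Prop.4.2]{Demailly}. The squared dual norm on $\Oc(-1)$ is locally $|t|^2e^{\varphi}$, hence psh. Away from their zero sections, the total spaces of $\Oc(-1)$ and $\E^*|_{X_0}$ coincide. The resulting function is locally $O(|v|^2)$, so its extension by $0$ along the zero section is psh.
\end{proof}

\subsection{Stability}\label{subsec:stab}

Stability always means slope stability. We need three classical facts.

\begin{itemize}
\item \emph{Restriction.} If $\E$ is $H$-stable and $m\gg0$, then $n-1$ general members of $|mH|$ cut out a smooth connected curve in $X_0$ on which $\E$ is stable. See \cite{MR}, and \cite[Lem.2.11, Rem.2.12]{HP} for normal varieties.
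\item \emph{Openness.} In an algebraic family of vector bundles on smooth projective curves, stability is a Zariski open condition \cite[Prop.2.3.1]{HL}.
\item \emph{Narasimhan-Seshadri.} A stable bundle of degree $0$ on a smooth projective curve has a flat Hermitian metric \cite{NS}.
\end{itemize}

The hypothesis $l\ge6$ comes, as in \cite{Gachet}, from a result on linear groups.

\begin{lemma}\label{group}
Let $V$ be a Hermitian vector space, and let $K\subset U(V)$ be a closed subgroup acting irreducibly on $S^lV$ for some $l\ge6$. Then $K$ acts transitively on the lines of $V$.
\end{lemma}

\begin{proof}
We may assume $\dim V\ge2$. By \cite[Thm.1.1]{GT}, a Zariski closed subgroup of $GL(V)$ that is irreducible on $S^lV$ for some $l\ge6$ contains $SL(V)$ or a symplectic group $Sp(V)$. So the Zariski closure $G$ of $K$ contains a compact group that is transitive on lines. That group is conjugate to a subgroup of $K$, because $K$ is a maximal compact subgroup of $G$.
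\end{proof}

\begin{remark}\label{elementary}
The paper \cite{GT} uses the classification of finite simple groups. Theorem \ref{notpsef} does not depend on it, since there we may take $l$ as large as we like, and for $l$ large in terms of $\dim V\ge2$ the lemma has the following standard proof (compare \cite{BK}, \cite{Langer}).

Let $V=\bigoplus W_a\otimes M_a$ be the isotypic decomposition under the identity component $G^\circ$, with $W_a$ irreducible, and let $W_a^{(l)}\subset S^lW_a$ be the Cartan power. The subspace $\bigoplus W_a^{(l)}\otimes S^lM_a$ is $G$-invariant, so it equals $S^lV$. Hence $V=W\otimes M$ has one summand, and either $\dim W=1$, or $\dim M=1$ and $W^{(l)}=S^lW$. In the first case $G$ is finite modulo scalars, and Jordan's theorem bounds $\dim S^lV$, hence $l$, in terms of $\dim V$. In the second case the orbit of the highest weight line lies on no hypersurface of degree $l$. It is cut out by quadrics \cite{Lichtenstein}, so it is the whole projective space, and $K$ is transitive on it by the Iwasawa decomposition.
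\end{remark}

\subsection{Flat bundles and orbifold Chern classes}\label{subsec:orbi}

Now let $X$ be klt. The facts in this subsection are not used in Section \ref{sec:curves}.

\begin{theorem}[{\cite[Thm.1.5, Thm.1.14, Cor.1.16]{GKP}}]\label{GKP}
\leavevmode
\begin{enumerate}
\item There is a quasiétale Galois cover $\nu:\tilde X\to X$ such that every complex local system of finite rank on $\tilde X_\reg$ extends to a local system on $\tilde X$.
\item If the tangent bundle of $X_\reg$ is flat, then some abelian variety is a quasiétale cover of $X$.
\end{enumerate}
\end{theorem}

Orbifold Chern classes are needed only because they occur in the statement of Theorem \ref{flat}. They are defined as follows \cite[Sect.3]{GKPT}. One takes an open set $Y\subset X$ whose complement has codimension at least 3, and a finite surjective morphism $p:\hat Y\to Y$ from a normal variety, such that $\hat\E=p^{[*]}\E$ is locally free. Let $S\subset Y$ be the projective surface cut out by $n-2$ general members of $|mH|$, for $m\gg0$. Up to a positive factor, $\hat c_1(\E)^2\cdot H^{n-2}$ and $\hat c_2(\E)\cdot H^{n-2}$ are the degrees of $c_1(\hat\E)^2$ and $c_2(\hat\E)$ on $p^{-1}(S)$. The number $\hat c_1(\E)\cdot H^{n-1}$ is the usual degree $c_1(\E)\cdot H^{n-1}$.

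\section{Restricting to curves}\label{sec:curves}

This section proves the following statement, in which the singularities are only assumed normal.

\begin{proposition}\label{key}
Let $X$ be a normal projective variety of dimension $n\ge2$, with an ample $\Q$-Cartier divisor $H$. Let $\E$ be a pseudoeffective reflexive sheaf with $c_1(\E)\cdot H^{n-1}=0$, such that $S^{[l]}\E$ is $H$-stable for some $l\ge6$. Then $\E|_{X_\reg}$ is locally free and unitary flat.
\end{proposition}

\subsection{Two lemmas on gauges}

The first lemma determines all gauges over a curve.

\begin{lemma}\label{curve}
Let $F$ be a vector bundle of degree $0$ on a smooth projective curve $C$, with $S^lF$ stable for some $l\ge6$. Then $F$ has a flat Hermitian metric $\|\cdot\|$, and every gauge on $F$ equals $c\|\cdot\|^2$ for some constant $c\ge0$.
\end{lemma}

\begin{proof}
The $l$-th symmetric power of a destabilizing subbundle of $F$ would destabilize $S^lF$. So $F$ is stable, and it has a flat metric by the Narasimhan-Seshadri theorem. For $x\in C$, let $K\subset U(F_x)$ be the closure of the monodromy group. A $K$-invariant subspace of $S^lF_x$ defines a subbundle of degree $0$ in $S^lF$. Thus $S^lF_x$ is irreducible and, by Lemma \ref{group}, the group $U(1)\cdot K$ is transitive on the unit sphere of $F_x$.

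A gauge $u$ is upper semicontinuous. On the compact unit sphere bundle of $F$, it therefore attains its maximum $c$ along a nonempty closed set $M$. Let $s$ be a parallel section over a disc, passing through a point of $M$. Then $s$ is holomorphic and has norm $1$, so the subharmonic function $u\circ s$ attains its maximum, and is constant. Hence $M$ is invariant under parallel transport. Each fibre $M_x$ is then nonempty, closed and invariant under the monodromy and $U(1)$, so it is the whole unit sphere. By homogeneity, $u=c\|\cdot\|^2$.
\end{proof}

The second lemma is local. It takes the place of the regularity results for singular Hermitian metrics in \cite{Raufi} and \cite{CP}. A \emph{coordinate disc} in a polydisc is a disc obtained by fixing all coordinates but one.

\begin{lemma}\label{local}
Let $D\subset\C^n$ be a polydisc and $u$ a gauge on $D\times\C^r$. Suppose that over each coordinate disc, $u$ is either zero or the squared norm of a flat Hermitian metric. Then the same alternative holds over $D$.
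\end{lemma}

\begin{proof}
By assumption $u(z,v)=v^*h(z)v$ for a Hermitian matrix $h(z)$. Any two points of $D$ are joined by a chain of coordinate discs, so $h$ is either zero everywhere or positive definite everywhere. Assume the latter. On each coordinate disc $L$, a parallel orthonormal frame gives
\begin{equation}\label{gg}
h|_L=g_L^*\,g_L,\qquad g_L:L\to GL_r(\C)\text{ holomorphic}.
\end{equation}

We first show that $h$ is smooth. It is locally bounded, because $u$ is upper semicontinuous. By \eqref{gg}, the $g_L$ are bounded on compact subsets of $D$, uniformly in $L$, and by Cauchy's inequalities so are their derivatives of any given order. Hence $h$ is locally Lipschitz, and in the real coordinates $t_1,\dots,t_{2n}$ every pure derivative $\partial^Nh/\partial t_a^N$ exists and is locally bounded on $D$. For $\chi\in C^\infty_c(D)$, integrating by parts $N$ times in $t_a$ shows that $|\tau_a|^N\,|\widehat{\chi h}(\tau)|$ is bounded on $\mathbb{R}^{2n}$. As $a$ and $N$ are arbitrary, the Fourier transform of $\chi h$ decays rapidly, so $\chi h$ is smooth.

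Now fix $(z,v)$. For $\xi\in\C^n$, write $\partial_\xi=\sum\xi_k\,\partial/\partial z_k$ and let $\bar\partial_\xi$ be its conjugate. The Levi form of $u$ at $(z,v)$, evaluated on the vector $(\xi,-h^{-1}(\partial_\xi h)v)$, is
$$Q(\xi)=v^*\bigl(\bar\partial_\xi\partial_\xi h-(\bar\partial_\xi h)\,h^{-1}\,\partial_\xi h\bigr)v
=v^*h\,\bar\partial_\xi(h^{-1}\partial_\xi h)\,v.$$
This Hermitian form in $\xi$ is semipositive, since $u$ is psh. It vanishes on the coordinate vectors, since along $L$ the matrix $h^{-1}\partial h=g_L^{-1}\partial g_L$ is holomorphic. A semipositive form with zero diagonal is zero. As this holds for every $(z,v)$, the curvature $\bar\partial(h^{-1}\partial h)$ vanishes.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

\begin{proof}
Let $u\not\equiv0$ be a gauge on $F=\E^*|_{X_0}$, as given by Lemma \ref{gauge}.

Call a tuple in $H^0(X,\Oc_X(H))^{n-1}$ \emph{good} if its zero scheme is a smooth connected curve $C\subset X_0$ on which $S^lF$ is stable; we then call $C$ good as well. By restriction and openness (Section \ref{subsec:stab}), after replacing $H$ with a very ample multiple, the good tuples form a nonempty Zariski open set. On a good curve $F$ has degree $0$. So by Lemma \ref{curve}, over every good curve $u$ is either zero or the squared norm of a flat metric.

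Let $U\subset X_0$ be the union of the good curves. The pairs $(x,s)$ of a point and a tuple vanishing at it form a vector bundle over $X$, and $U$ is the image of a Zariski open subset of this bundle. Hence $U$ is Zariski open. It is big, because a complete intersection curve meets every prime divisor of $X$.

Fix $x\in U$, and choose sections $s_0,\dots,s_n$ of $\Oc_X(H)$ with $s_0(x)\ne0$ and with $s_1,\dots,s_n$ general among those vanishing at $x$. The functions $z_b=s_b/s_0$, $1\le b\le n$, are coordinates at $x$. Some good tuple vanishes at $x$, so each of the $n$ tuples obtained from $(s_1,\dots,s_n)$ by omitting one section is good. By openness, so are the tuples $(s_b-a_bs_0)_{b\ne k}$ for $1\le k\le n$ and all small $a\in\C^n$. In other words, in a small polydisc around $x$, every coordinate disc lies on a good curve. By Lemma \ref{local}, over this polydisc $u$ is either zero or the squared norm of a flat metric.

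Since $U$ is connected, the same case occurs at all of its points. It is not the first case: otherwise $u$ would vanish almost everywhere, hence everywhere by the submean inequality. So $F|_U$ and its dual $\E|_U$ are unitary flat. Finally, $U$ is big in the manifold $X_\reg$, so $\pi_1(U)=\pi_1(X_\reg)$ and $\E|_U$ extends to a unitary flat bundle on $X_\reg$. By reflexivity, this extension is $\E|_{X_\reg}$.
\end{proof}

\section{Proof of Theorem \ref{flat}}\label{sec:flat}

\begin{proof}
By Proposition \ref{key}, $\E|_{X_\reg}$ is defined by a unitary local system. Let $\nu:\tilde X\to X$ be the cover of Theorem \ref{GKP}(1). The pullback of our local system to the big open set $\nu^{-1}(X_\reg)\subset\tilde X_\reg$ is Galois-equivariant. It extends to $\tilde X_\reg$, and then to a local system $\mathbb{L}$ on $\tilde X$. Since $\tilde X$ is normal, $\mathbb{L}$ is the direct image of its restriction to $\nu^{-1}(X_\reg)$, so the Galois action and the parallel metric extend to $\mathbb{L}$. The reflexive sheaves $\nu^{[*]}\E$ and $\mathbb{L}\otimes\Oc_{\tilde X}$ agree on a big open set, so they are isomorphic.

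The pullback of this bundle, or of its dual, to a smooth projective curve is unitary flat, hence nef. So $\nu^{[*]}\E$ is numerically flat. Its pullback to any projective manifold is flat, and has vanishing real Chern classes by Chern-Weil theory. Its determinant and its classes $c_1$, $c_2$ are therefore numerically trivial.

It remains to compute the orbifold Chern numbers. With the notation of Section \ref{subsec:orbi}, let $Y'$ be the normalization of a component of $\hat Y\times_X\tilde X$ that dominates $\hat Y$. The pullbacks of $\hat\E$ and $\nu^{[*]}\E$ to $Y'$ are locally free. They agree on the preimage of $X_0$, which is big because $Y'\to Y$ is finite, so they are isomorphic. Each component of $p^{-1}(S)$ is the image of a projective surface in $Y'$, and $\hat\E$ becomes flat on a resolution of that surface. By the projection formula, $c_1(\hat\E)^2$ and $c_2(\hat\E)$ have degree $0$ on $p^{-1}(S)$.
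\end{proof}

\section{Proof of Theorem \ref{notpsef}}\label{sec:CY}

We first recall the factors that occur in Theorem \ref{BB}.

\begin{definition}\label{CY}
Let $Y$ be a projective variety of dimension at least 2, with canonical singularities and trivial canonical sheaf. It is \emph{Calabi-Yau} if no quasiétale cover of $Y$ has a nonzero reflexive $p$-form with $0<p<\dim Y$. It is \emph{IHS} if it has a reflexive symplectic 2-form whose pullback generates the algebra of reflexive forms on every quasiétale cover.
\end{definition}

For such $Y$, all the sheaves $S^{[l]}\T_Y$, and hence their duals $S^{[l]}\Omega^{[1]}_Y$, are stable of slope zero for any polarization. Indeed, the singular Ricci-flat metric has holonomy $SU$ or $Sp$, whose symmetric powers are irreducible, and the Bochner principle turns irreducibility into stability \cite[Thm.8.1, Rem.8.3, Prop.12.10]{GGK}. Recall also that $\dim A$ in Theorem \ref{BB} is the largest irregularity of a quasiétale cover of $X$ \cite[Thm.B]{GGK}, which accounts for the equivalence in Theorem \ref{notpsef}. The reduction to one factor below is that of \cite{HP} and \cite{Gachet}.

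\begin{proof}[Proof of Theorem \ref{notpsef}]
For a normal variety $Z$, let $\E_Z$ denote $\T_Z$ throughout the proof, or $\Omega^{[1]}_Z$ throughout the proof.

Let $Y$ be Calabi-Yau or IHS. If $\E_Y$ were pseudoeffective, the tangent bundle of $Y_\reg$ would be flat by Proposition \ref{key}. By Theorem \ref{GKP}(2), some abelian variety would be a quasiétale cover of $Y$. But no quasiétale cover of $Y$ has a nonzero reflexive 1-form. So $\E_Y$ is not pseudoeffective.

Now let $X$ be as in the theorem and suppose that $\dim A=0$, so that $Z=Y_1\times\dots\times Y_k$ is a quasiétale cover of $X$. Choose ample Cartier divisors $H_a$ on $Y_a$, and let $H$ be the sum of their pullbacks to $Z$. On the product of the smooth loci, the Künneth formula gives
$$H^0\bigl(Z,S^{[i]}\E_Z\otimes\Oc_Z(jH)\bigr)
=\bigoplus_{i_1+\dots+i_k=i}\ \bigotimes_{a=1}^k
H^0\bigl(Y_a,S^{[i_a]}\E_{Y_a}\otimes\Oc_{Y_a}(jH_a)\bigr).$$
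No $\E_{Y_a}$ is pseudoeffective, so there is $c>0$ such that, for every $a$, the $a$-th factor vanishes whenever $i_a>cj>0$. If $i>kcj>0$, each summand has such a factor. Hence $\E_Z$ is not pseudoeffective. As $\E_Z$ is the reflexive pullback of $\E_X$, the sheaf $\E_X$ is not pseudoeffective either, a contradiction.

Therefore $\dim A>0$, and the cover $A\times Y_1\times\dots\times Y_k$ has nonzero irregularity and a nonzero reflexive 1-form. The latter is excluded when $X$ is Calabi-Yau or IHS.
\end{proof}

\end{document}
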